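\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\sC}{\mathsf C}
\newcommand{\sF}{\mathsf F}
\newcommand{\dd}{\mathrm d}

\title{Beyond the phase transition: the number of blocks in\\ fragmentation-coalescence processes that stay infinite}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When fragmentation prevents a coalescent from coming down from infinity, the equilibrium has infinitely many blocks. We study the growth of the number $K_n$ of blocks that meet a sample of size $n$. We first give a formula for the exponent $\lim\log K_n/\log n$, which allows simultaneous multiple mergers, erosion and general dislocation measures. This exponent vanishes for the fast fragmentation-coalescence process of Kyprianou, Pagett, Rogers and Schweinsberg, in which pairs of blocks merge at rate $c$ and blocks shatter at rate $\lambda$. For that process, and for a class of processes containing it, we determine the behaviour at and above the phase transition at $\theta:=2\lambda/c=1$. For the fast process with $\theta>1$ we have $\log K_n\sim\sqrt{2(\psi(\theta)-\psi(1))\log n}$ almost surely, with Gaussian fluctuations, where $\psi$ is the digamma function. At $\theta=1$, $(\log K_n)^3/\log n$ converges in law to $3\pi^2/2$ times a Gamma$(1/3)$ variable. The critical window has width $(\log n)^{-1/3}$, and the limit laws inside it are expressed through the Airy function.
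\end{abstract}

\section{Introduction}

Once fragmentation is strong enough to stop a coalescent from coming down from infinity, the total number of blocks carries no further information. The two mechanisms still settle into a non-trivial equilibrium, and the subject of this paper is how finely that equilibrium is divided.

Our framework is the class of exchangeable fragmentation-coalescence (EFC) processes of Berestycki \cite{Ber}. These are Markov processes on the partitions of $\N$, whose blocks merge as in an exchangeable coalescent and split as in a homogeneous fragmentation. Berestycki proved that every non-trivial EFC process has a unique stationary law. He gave conditions for this law to have dust or infinitely many blocks, and remarked that he could not describe it explicitly. Let $\Pi$ have the stationary law, let $P_1\ge P_2\ge\cdots$ be the asymptotic frequencies of its blocks, and let $K_n$ be the number of its blocks that meet $[n]=\{1,\dots,n\}$. Thus $K_n$ is the equilibrium number of clusters in the system with $n$ particles.

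Kyprianou, Pagett, Rogers and Schweinsberg \cite{KPRS} found a phase transition in the \emph{fast} EFC process. Here each pair of blocks merges at rate $c$, as in Kingman's coalescent \cite{King}, and each block shatters into singletons at rate $\lambda$. Put $\theta=2\lambda/c$. For $\theta<1$ they showed that the process comes down from infinity, and they computed the law of $K_\infty$. For $\theta\ge1$ they showed that it stays infinite. Foucart \cite{Fou}, Foucart and Zhou \cite{FZ} and Ji and Zhou \cite{JZ} have since located transitions of this kind for $\Lambda$-coalescents with fragmentation at a finite rate. These works concern whether the number of blocks is finite, and do not address the growth of $K_n$ when it is not. We know of two families for which that growth has been found. Bertoin \cite{BerPD} constructed reversible EFC processes with Poisson--Dirichlet equilibria, and Foutel-Rodier, Lambert and Schertzer \cite{FLS} proved that $K_n/\sqrt n$ converges to a constant for Kingman's coalescent with erosion.

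We begin with a general result. An EFC process is specified by a coagulation measure $\sC$ and a fragmentation measure $\sF$ on the partitions of $\N$; see Section 2. Writing $\#\pi|_k$ for the number of blocks of $\pi$ that meet $[k]$, set
\[
\Phi(k)=\int\big(k-\#\pi|_k\big)\,\sC(\dd\pi),\qquad
\Theta(m,k)=\int\min\{\#\pi|_m-1,\,k\}\,\sF(\dd\pi).
\]
So $\Phi(k)$ is the mean rate at which blocks are lost when $k$ are present. Likewise $\Theta(m,k)$ is the mean rate at which a block of $m$ elements produces new blocks, if at most $k$ are counted in each event. Define
\begin{equation}\label{gammak}
\gamma_k=\sup_{m\ge2}\frac{1}{\log m}\,\log^+\Big(k\,\min\Big\{1,\frac{\Theta(m,k)}{\Phi(k)}\Big\}\Big).
\end{equation}

\begin{theorem}[Growth exponent]\label{T1}
Suppose that $\sC$ does not charge partitions with finitely many blocks, and that $\Phi(k)\ge k^{1+\delta}$ for some $\delta>0$ and all large $k$. Then, for every fragmentation measure, almost surely
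\[
\liminf_{k\to\infty}\gamma_k\le\liminf_{n\to\infty}\frac{\log K_n}{\log n}\le\limsup_{n\to\infty}\frac{\log K_n}{\log n}\le\limsup_{k\to\infty}\gamma_k<1.
\]
In particular, if $\gamma_k\to\gamma$ then $K_n=n^{\gamma+o(1)}$ almost surely.
\end{theorem}

For example, let $\Phi(k)=k^{1+\beta+o(1)}$ with $\beta\in(0,1]$. This covers the Beta$(1-\beta,1+\beta)$-coalescents and, for $\beta=1$, Kingman's coalescent. Taking $m$ to be a power of $k$ in \eqref{gammak} gives the following values, where $\alpha,b\in(0,1)$.
\begin{center}
\begin{tabular}{lcc}
Fragmentation & order of $\Theta(m,k)$ & $\gamma$\\ \hline
shattering into singletons & $\min\{m,k\}$ & $1-\beta$\\
at finite rate, $i$th piece of relative size $\asymp i^{-1/\alpha}$ & $\min\{m^\alpha,k\}$ & $\alpha(1-\beta)$\\
into $d$ equal pieces at rate $\asymp d^{-1-b}$ & $\min\{m,k\}^{1-b}$ & $(1-b-\beta)^+$\\
erosion & $m$ & $1/(1+\beta)$
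\end{tabular}
\end{center}
The third exponent reaches zero on the critical line $b+\beta=1$ of \cite{Fou}. The fourth agrees with \cite{FLS} when $\beta=1$.

For the fast process the exponent is zero for every $\theta$, so its infinite phase lives on a finer scale. We find this scale in the following setting.
\begin{itemize}
\item[(K)] The coalescent is a $\Lambda$-coalescent with $\Lambda(\{0\})=c>0$, $\Lambda(\{1\})=0$ and $\Lambda((0,z])=O(z^\delta)$ as $z\downarrow0$, for some $\delta\in(0,1)$. There is no erosion, and the dislocation measure $\nu$ has finite total mass $\lambda>0$. We put $\theta=2\lambda/c$.
\end{itemize}
For a mass partition $x=(x_1\ge x_2\ge\cdots)$ with dust $x_0=1-\sum_{i\ge1}x_i$, let
\[
w_x(k)=\max\{x_k,\,x_0/k\},\qquad \zeta_r(x)=\sup_{k\ge1}\log^+\frac{1}{k^r w_x(k)}.
\]
We say that $\nu$ has \emph{index} $\alpha\in(0,1]$ if $\int\zeta_r\,\dd\nu<\infty$ for all $r>1/\alpha$ and if, in the case $\alpha<1$, also $\nu(x_0>0)=0$ and $\int\sum_{i\ge1}x_i^p\,\nu(\dd x)<\infty$ for all $p>\alpha$. The fast process has $x_0=1$ and index $1$. Multiples of the Poisson--Dirichlet$(\alpha,0)$ law have index $\alpha$. With $\psi=\Gamma'/\Gamma$, put
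\[
v=\psi(\theta)-\psi(1),\qquad V=\psi'(\theta)+\psi'(1).
\]

\begin{theorem}[Supercritical phase]\label{T2}
Assume {\rm(K)} and $\theta>1$.
\begin{enumerate}
\item[(i)] For every $\nu$, we have $\limsup_{n}\log K_n/\sqrt{\log n}\le\sqrt{2v}$ almost surely.
\item[(ii)] If $\nu$ has index $\alpha$, then almost surely
\[
\lim_{n\to\infty}\frac{\log K_n}{\sqrt{\log n}}=\sqrt{2\alpha v},\qquad
\lim_{k\to\infty}\frac{\log(1/P_k)}{(\log k)^2}=\frac1{2\alpha v}.
\]
\item[(iii)] If $\int\log(1/x_0)\,\nu(\dd x)<\infty$, as for the fast process, then $(\log K_n-\sqrt{2v\log n})/(\log n)^{1/4}$ converges in law to a centred normal variable with variance $(V/3)\sqrt{2/v}$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) show that, on this scale, no fragmentation with total rate $\lambda$ produces more blocks than shattering does. The constant $v$ vanishes at $\theta=1$. There $\log K_n$ is of smaller order and remains random in the limit.

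\begin{theorem}[Critical behaviour]\label{T3}
Assume {\rm(K)}, and that $\theta=1$ and $\nu$ has index $\alpha$.
\begin{enumerate}
\item[(i)] Let $\Gamma_{1/3}$ be a Gamma variable with shape $1/3$ and scale $1$. Then
\[
\frac{(\log K_n)^3}{\log n}\ \Longrightarrow\ \frac{3\pi^2\alpha}{2}\,\Gamma_{1/3}.
\]
\item[(ii)] Let $N=(\alpha\log n)^{1/3}$. Suppose that $K_n$ is computed with $\theta_n\nu$ in place of $\nu$, where $N(\theta_n-1)\to a\in\mathbb R$. Then $N^{-1}\log K_n\Rightarrow Z$, where $\PP(Z\ge x)=\PP(A_x\le1)$ for $x>0$, and $A_x\in(0,\infty]$ has Laplace transform
\[
\E[e^{-qA_x}]=e^{ax/2}\,\frac{\mathrm{Ai}\big(\eta x+a^2/(4\eta^2)\big)}{\mathrm{Ai}\big(a^2/(4\eta^2)\big)},\qquad \eta=(6q/\pi^2)^{1/3},\quad q>0.
\]
\end{enumerate}
\end{theorem}

For $a<0$, letting $q\downarrow0$ gives $\PP(A_x<\infty)=e^{ax}$. This matches the subcritical tail $\PP(K_\infty>k)\asymp k^{\theta-1}$ of \cite{KPRS}.

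Here is the picture behind the last two theorems. Attach to each fragmentation event the interval of earlier times at which a newly released particle could still have joined the block that breaks. These intervals $(s,s')$ resemble the Poisson family with intensity $\theta(s'-s)^{-2}\dd s\,\dd s'$, which covers the line precisely when $\theta\ge1$ (Mandelbrot \cite{Man}, Shepp \cite{She}). Mass is passed towards the present along chains of overlapping intervals, and it is diluted at each link. To leading order, the best chain is the greedy one. After the inversion $s\mapsto-1/s$, the logarithms of its increments form a random walk $S$ with drift $v$. If $M$ is the running maximum of $S$, then $g$ links produce about $e^{M_g}$ blocks, of frequency about $\exp(-\alpha^{-1}\sum_{j\le g}(2M_j-S_j))$. Proposition \ref{main} makes this precise.

Our results leave some cases open. Theorem \ref{T1} excludes slow coalescents such as that of Bolthausen and Sznitman, and it gives only bounds when $\gamma_k$ oscillates. The limits in Theorems \ref{T2} and \ref{T3} require every dislocation to produce infinitely many pieces.

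Section 2 collects preliminaries and constructs the process from a coalescent flow. The three theorems are then proved in Sections 3, 4 and 5. The letter $C$ denotes finite constants that may change from line to line.

\section{Background}

By \cite[Section 3]{Ber}, the restriction of an EFC process to $[n]$ is a Markov chain with two kinds of transition. When there are $k$ blocks, they merge according to a given partition $\pi'$ of $[k]$ at rate $\sC(\pi|_k=\pi')$. Each block with $m$ elements splits according to a given partition $\pi'$ of $[m]$ at rate $\sF(\pi|_m=\pi')$. The measures $\sC$ and $\sF$ are exchangeable, and all non-trivial transitions have finite rates. If $\sC\neq0$, the one-block state is accessible from every state, so each of these chains has a unique stationary law. For any nondecreasing function $f$, stationarity implies that the expected rate at which coagulation lowers $f(K_n)$ equals the expected rate at which fragmentation raises it. We call this the \emph{balance identity}.

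\begin{lemma}\label{rates}
The ratio $\Phi(k)/k$ is nondecreasing, and $\Phi(2k)\le6\Phi(k)$ for $k\ge2$. For all $j,l\ge1$,
\begin{equation}\label{cap}
\int\big(\min\{j,l\}-\#\pi|_j\big)^+\,\sC(\dd\pi)\le\Phi(l).
\end{equation}
Moreover $\Theta(m,k)\le Cm$, and for all $b\ge1$ and $m\ge2$,
\begin{equation}\label{subadd}
\Theta(b,k)\ge\frac{\min\{b,m\}-1}{2m}\,\Theta(m,k).
\end{equation}
\end{lemma}

\begin{proof}
The increment $\Delta(i)=\Phi(i+1)-\Phi(i)$ is the $\sC$-measure of the event that $i+1$ shares a block with an element of $[i]$. By exchangeability it is nondecreasing and subadditive. Hence $\Phi$ is convex, and
\[
\Phi(2k)=\Delta(1)+\sum_{i=1}^{k-1}\big(\Delta(2i)+\Delta(2i+1)\big)\le\Delta(1)+5\Phi(k)\le6\Phi(k).
\]
The bound \eqref{cap} follows from $\#\pi|_j\ge\#\pi|_{\min\{j,l\}}$.

For $2\le b\le m$, cover $[m]$ by $\lceil(m-1)/(b-1)\rceil$ sets of size $b$, all containing $1$. Every block of $\pi|_m$ that does not contain $1$ meets one of them. So $\Theta(m,k)\le\lceil(m-1)/(b-1)\rceil\,\Theta(b,k)$. Since $\Theta(\cdot,k)$ is nondecreasing, this gives the last two claims.
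\end{proof}

By Kingman's paintbox theorem \cite[Theorem 2.1]{BerBook}, given its frequencies, $\Pi$ is obtained by throwing the integers independently into boxes with probabilities $P_i$. Suppose that there is no dust, that is, $\sum_iP_i=1$. Then the conditional mean of $K_n$ given the frequencies is
\[
\kappa_n=\sum_i\big(1-(1-P_i)^n\big).
\]
The occupation indicators of different boxes are negatively correlated, so the conditional variance of $K_n$ is at most $\kappa_n$. As $K_n\ge1$, it follows that $\log K_n-\log\kappa_n$ is tight, uniformly over $n$ and over the law of the frequencies. We also use Karlin's strong law, which states that $K_n/\kappa_n\to1$ almost surely; see \cite{Kar} and \cite[Proposition 2]{GHP}.

\medskip
For the rest of this section assume (K). Then $\sF$ is the mixture of paintboxes directed by $\nu$. The measure $\sC$ is the sum of a Kingman part and a measure $\sC'$. Under $\sC'$, at rate $z^{-2}\Lambda(\dd z)$ for $z\in(0,1)$, each block is selected independently with probability $z$ and the selected blocks merge. If $B$ out of $k$ blocks are selected, the number lost is $D=(B-1)^+$, and $D\le D^2\le B(B-1)$. Therefore
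\begin{equation}\label{multi}
\Phi'(k):=\int D\,\dd\sC'\le\int_{(0,1)}\min\{k^2,k/z\}\,\Lambda(\dd z)\le Ck^{2-\delta},\qquad \int D^2\,\dd\sC'\le Ck^2.
\end{equation}

We now construct the process in a way that separates coalescence from fragmentation. The underlying flow is a version of those of Donnelly and Kurtz \cite{DK} and of Bertoin and Le Gall \cite{BLG}. The idea of feeding fragments back into such a flow was used for erosion in \cite{FLS}.

Take a Poisson process of points $(s,\pi)$, $s\in\mathbb R$, with intensity $\dd s\,\sC(\dd\pi)$, and call the positive integers \emph{levels}. At a point $(s,\pi)$, level $i$ is sent to the index of the block of $\pi$ containing $i$, where blocks are ordered by their least elements. Levels never increase, and in a bounded time interval only finitely many points move a level in $[k]$. Composing over $(s,s']$ therefore defines a map $\varphi_{s,s'}:\N\to\N$. We call these maps the \emph{flow}. Their images are initial segments, which we write as
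\[
\varphi_{s,s'}([k])=[X^k_s(s')],\qquad \varphi_{s,s'}(\N)=[X_s(s')].
\]
The number $X_s(s')$ is nondecreasing in $s$ and nonincreasing in $s'$.

For fixed $s$, the partition of $\N$ into preimages under $\varphi_{s,s+u}$ is, as a process in $u$, the $\Lambda$-coalescent started from singletons. It comes down from infinity because $c>0$. Let $Q_s(s',i)$ be the asymptotic frequency of $\varphi_{s,s'}^{-1}(i)$, for $i\le X_s(s')$. A \emph{lineage from $s$} is a path $\omega:(s,\infty)\to\N$ such that $\omega(s')\le X_s(s')$ and $\omega(s'')=\varphi_{s',s''}(\omega(s'))$ whenever $s<s'<s''$. The probability vectors $Q_s(s',\cdot)$ are consistent, so they are the marginals of a unique law $Q_s$ on lineages from $s$.

Fix $t>0$. Independently of the flow, take a Poisson process of \emph{marks} $e=(s,i,x)$, with $s\in(-t,0)$, which has intensity $\dd s\,\nu(\dd x)$ on each level $i$. We call $(s,i)$ the position of $e$ and write $x(e)=x$. Add an initial mark $e_0$ at time $-t$, where $x(e_0)$ is an independent copy of $(P_i)$. To each mark $e$, with time $s$, attach lineages $\omega_{e,1},\omega_{e,2},\dots$ sampled independently from $Q_s$. The flow, the marks and these lineages form the \emph{environment}.

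Given the environment, particles labelled by $\N$ move independently, starting from $e_0$. A particle at a mark $e$ with time $s$ is \emph{released}: with probability $x_k(e)$ it follows $\omega_{e,k}$, and with probability $x_0(e)$ it follows a fresh lineage with law $Q_s$. When its lineage meets a mark, it is released again. Let $\Pi(-t)$ be the paintbox partition formed by the choices at $e_0$, and let $\Pi(0)$ be the partition of the particles according to their levels at time $0$.

\begin{proposition}\label{rep}
The pair $(\Pi(-t),\Pi(0))$ has the law of the stationary EFC process at times $-t$ and $0$.
\end{proposition}

\begin{proof}
Consider $n$ particles. A group that meets a mark is split by a paintbox, and its pieces follow independent $Q_s$-lineages. Define a second system, in which each piece is instead placed on an independent uniform level in $[l]$ and then follows the flow. Until a piece is placed on an occupied level, the partition in the second system has the transition rates of the EFC process, by exchangeability of $\sC$. The expected number of releases is at most $n(1+\lambda t)$, so such a placement occurs with probability $O(1/l)$.

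Fix $u>0$. Given the flow, the level at time $s+u$ of a piece released at a mark time $s$ in the second system converges in total variation to $Q_s(s+u,\cdot)$ as $l\to\infty$. This is the definition of asymptotic frequency. At each release, couple these levels maximally, and use the same paintbox choices in both systems. By dominated convergence, all the couplings succeed with probability tending to one. In that case the systems agree at time $0$, unless there is a release during $[-u,0)$ or a piece meets a mark within time $u$ of its release. Each lineage is chosen independently of later marks, so these exceptions have probability $O(u)$. Let $l\to\infty$ and then $u\downarrow0$.
\end{proof}

Given the environment, let $\mu(e)$ be the probability that a particle visits the mark $e$, and let $\mu_i$ be the probability that it is on level $i$ at time $0$. By the law of large numbers, the non-zero $\mu_i$ are the frequencies of the blocks of $\Pi(0)$.

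\section{Proof of Theorem \ref{T1}}

Write $\gamma^-=\liminf\gamma_k$ and $\gamma^+=\limsup\gamma_k$. For large $k$, the quantity $y=k\min\{1,\Theta(m,k)/\Phi(k)\}$ satisfies
\begin{equation}\label{ybound}
y\le\min\{k,\,Cmk^{-\delta}\}.
\end{equation}
So $y^{1+\delta}\le Cm$, and $y>1$ is possible only if $m>k^\delta/C$. Hence $\gamma^+\le1/(1+\delta)<1$.

The upper bound rests on a variant of the test function with which Schweinsberg \cite{Sch} proved coming down from infinity.

\begin{lemma}\label{upper}
If $\gamma^+<p<1$, then $\E K_n\le Cn^p$ and $\E\sum_iP_i^p<\infty$. In particular, $\Pi$ has no dust.
\end{lemma}

\begin{proof}
Choose $\gamma^+<p'<q<p$, let $n$ be large, and put $k_0=\lceil n^p\rceil$ and $g(k)=k/\Phi(k)$. For $2\le m\le n$ and $k\ge k_0$ we have $\gamma_k\le p'$ and $m^{p'}<k$. It follows that $g(k)\Theta(m,k)\le m^{p'}$. Also $g(k)\Theta(m,k)\le Cm\,g(k_0)$, and $g(k_0)\to0$. So there are numbers $\varepsilon_n\to0$ with
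\begin{equation}\label{epsn}
2(1+\log_2m)\sup_{k\ge k_0}g(k)\Theta(m,k)\le\varepsilon_nm^q,\qquad m\le n.
\end{equation}

Let $f(j)=\sum_{i=1}^jg(\max\{i,k_0\})$, which is increasing and concave. When $K_n\ge k_0$, coagulation lowers $f(K_n)$ at mean rate at least $g(K_n)\Phi(K_n)=K_n$. A split that creates $D$ new blocks from a block of size $m$ raises $f(K_n)$ by at most
\[
f(D)\le2\sum_{0\le l\le\log_2m}g(2^lk_0)\min\{D,2^lk_0\}.
\]
By \eqref{epsn} and the balance identity,
\[
\E K_n\le k_0+\varepsilon_n\,\E\sum_B|B|^q,
\]
where the sum is over the blocks of $\Pi|_n$.

A uniformly chosen subset of $[n]$ of size $\lceil n/m\rceil$ meets a given block of size at least $m$ with probability at least $1/2$. By exchangeability, the expected number of such blocks is at most $2\E K_{\lceil n/m\rceil}$. Put $u_n=\max_{l\le n}l^{-p}\E K_l$. Summing over powers of two $m$, and using $q<p$, gives $\E\sum_B|B|^q\le Cu_nn^p$. Thus $n^{-p}\E K_n\le2+C\varepsilon_nu_n$. For large $n$ this implies $u_n\le\max\{u_{n-1},4\}$, so $(u_n)$ is bounded.

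Dust would make $\E K_n$ grow linearly, so there is none. Finally, $\E\#\{i:P_i\ge1/n\}\le2\E K_n$. Applying the bound on $\E K_n$ with an exponent in $(\gamma^+,p)$ gives $\E\sum_iP_i^p<\infty$.
\end{proof}

The lower bound is an induction over scales, and the next lemma starts it. Case (b) is needed in later sections. Conditions of a similar kind for staying infinite appear in \cite{Ber,Fou,KPRS}.

\begin{lemma}\label{infinite}
We have $K_\infty=\infty$ almost surely in each of the following cases:
\begin{enumerate}
\item[(a)] the hypotheses of Theorem \ref{T1} hold and $\gamma^->0$;
\item[(b)] {\rm(K)} holds, $\theta\ge1$, and $\nu$ has an index.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho_j=\PP(K_\infty=j)$ for $j\in\N$, and let $\bar\rho(l)=\PP(l<K_\infty<\infty)$. For $j>k$ put $R_{j,k}=\sC(\#\pi|_j\le k)$. This is finite and decreases to $0$ as $j\to\infty$. Apply the balance identity to $\mathbf 1_{\{K_n>k\}}$ and let $n\to\infty$. On $\{K_\infty<\infty\}$ all blocks are infinite. So Fatou's lemma on the fragmentation side and bounded convergence on the coagulation side give
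\begin{equation}\label{cut}
\sum_{j\le k}j\rho_j\,\sF(\#\pi-1>k-j)\le\sum_{k<j<\infty}\rho_jR_{j,k}.
\end{equation}
By \eqref{cap}, $\sum_{k<\min\{j,l\}}R_{j,k}\le\Phi(l)$. We claim that, for some $s>0$ and all large $l$,
\begin{equation}\label{dyad}
\bar\rho(l)-\bar\rho(2l)\le Cl^{-s}\bar\rho(l).
\end{equation}

In case (a), sum \eqref{cut} over $l\le k<4l$, and keep only the terms $l<j\le2l$ on the left. For every $m$ this gives
\[
\big(\bar\rho(l)-\bar\rho(2l)\big)\,l\,\Theta(m,l)\le\Phi(4l)\bar\rho(l)\le36\,\Phi(l)\bar\rho(l).
\]
For large $l$ there is an $m\ge2$ with $l\Theta(m,l)/\Phi(l)\ge m^{\gamma^-/2}$, and then $m\ge l^\delta/C$. This proves \eqref{dyad}.

In case (b), every dislocation creates infinitely many pieces. So the left side of \eqref{cut} is $\lambda a_k$, where $a_k=\sum_{j\le k}j\rho_j$. Define $R'_{j,k}$ in the same way as $R_{j,k}$, using $\sC'$. Divide \eqref{cut} by $k(k+1)$ and sum over $k\ge l$ to obtain
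\[
\lambda\Big(\frac{a_l}{l}+\bar\rho(l)\Big)\le\frac c2\,\bar\rho(l)+\sum_{j>l}\rho_j\sum_{k=l}^{j-1}\frac{R'_{j,k}}{k(k+1)}.
\]
By \eqref{cap} for $\sC'$ and by \eqref{multi}, the inner sum is at most $\sum_{i\ge0}(2^il)^{-2}\Phi'(2^{i+1}l)\le Cl^{-\delta}$. As $\lambda\ge c/2$, we get $a_l/l\le Cl^{-\delta}\bar\rho(l)$. Since $\bar\rho(l)-\bar\rho(2l)\le a_{2l}/l$, this again proves \eqref{dyad}.

For large $l$, iterating \eqref{dyad} gives $\bar\rho(2^il)\ge\bar\rho(l)/2$ for all $i$. Hence $\bar\rho(l)=0$. If some $\rho_j$ were positive, there would be a largest such $j$, and \eqref{cut} would fail at $k=j$.
\end{proof}

\begin{lemma}\label{step}
Let $m,k\ge2$ and $mj\ge8k$. Then, for every $n$,
\[
\PP(\kappa_n\ge j,\ \kappa_{mn}<k)\le\frac2k+\frac{288\,\Phi(k)}{j\,\Theta(m,k)}.
\]
\end{lemma}

\begin{proof}
Divide $[mn]$ into $m$ sets of size $n$. For each set count the blocks that meet it, and let $U$ be the sum of these counts. Given the frequencies, $U$ has mean $m\kappa_n$ and variance at most $m\kappa_n$. By Chebyshev's inequality, the probability in the statement is at most $2/k+\PP(\mathcal H)$, where $\mathcal H=\{U\ge mj/2,\ K_{mn}\le2k\}$.

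A block $B$ of $\Pi|_{mn}$ contributes at most $\min\{|B|,m\}$ to $U$. So on $\mathcal H$ we have $\sum_B(\min\{|B|,m\}-1)\ge mj/4$. By \eqref{subadd}, fragmentation then raises $\min\{K_{mn},4k\}$ at mean rate at least $\sum_B\Theta(|B|,k)\ge j\Theta(m,k)/8$. By \eqref{cap}, in every state coagulation lowers it at mean rate at most $\Phi(4k)\le36\Phi(k)$. The balance identity now bounds $\PP(\mathcal H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The upper bound follows from Lemma \ref{upper}, Markov's inequality, the Borel--Cantelli lemma along powers of two, and the monotonicity of $K_n$.

For the lower bound, let $0<p<p'<\gamma^-$. For each large power of two $k$, choose $m\ge2$ with
\[
m^{p'}\le k\min\{1,\Theta(m,k)/\Phi(k)\}.
\]
Then $m\ge k^\delta/C$ by \eqref{ybound}. Let $j$ be the largest power of two not exceeding $k/(2m)^p$. For large $k$,
\[
1\le j<k,\qquad mj\ge8k,\qquad j\,\Theta(m,k)\ge\tfrac14m^{p'-p}\Phi(k).
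\]
For $A\ge1$ put $n_k=\lceil Ak^{1/p}\rceil$, so that $mn_j\le n_k$. Lemma \ref{step} gives $\PP(\kappa_{n_j}\ge j,\ \kappa_{n_k}<k)\le Ck^{-s}$, where $C$ and $s>0$ do not depend on $A$. Consider the smallest power of two $k$ for which $\kappa_{n_k}<k$. With $k$ ranging over powers of two and $k_1$ large, we obtain
\[
\PP(\kappa_{n_k}<k\text{ for some }k)\le\PP(\kappa_{n_k}<k\text{ for some }k\le k_1)+Ck_1^{-s}.
\]
By Lemma \ref{infinite}(a), the first term on the right tends to $0$ as $A\to\infty$. So almost surely there is an $A$ such that $\kappa_{n_k}\ge k$ for every power of two $k$. Hence $\liminf\log\kappa_n/\log n\ge p$, and Karlin's strong law completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T2}}

From now on we assume (K). A linear change of time does not affect the stationary law, so we take $c=2$ and $\lambda=\theta$. Since $\Theta(m,k)\le\lambda\min\{m,k\}$ and $\Phi(k)\ge k(k-1)$, we have $\gamma_k\to0$. Thus Lemma \ref{upper} holds for every $p\in(0,1)$. Its proof uses only upper bounds on $\Theta$, so its constants are uniform when $\nu$ is multiplied by a bounded factor.

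Let $E_1,E_2,\dots$ be independent standard exponential variables. Define $S_0=0$ and
\begin{equation}\label{walk}
\xi_j=-\log\big(e^{E_j/\theta}-1\big),\quad S_g=\sum_{j=1}^g\xi_j,\quad M_g=\max_{0\le j\le g}S_j,\quad T_g=\sum_{j=1}^g(2M_j-S_j).
\end{equation}
The variable $e^{-E_j/\theta}$ is Beta$(\theta,1)$, so $\E e^{z\xi_j}=\Gamma(\theta+z)\Gamma(1-z)/\Gamma(\theta)$ for $-\theta<z<1$. In particular $\xi_j$ has mean $v$ and variance $V$. Note that $T_g$ is nondecreasing.

Write $P_i(s)$ for the ranked frequencies of the stationary process at time $s$, and $P_i=P_i(0)$. Call $p\in(0,1]$ \emph{admissible} if either $p=1$, or $\nu(x_0>0)=0$ and $\int\sum_{i\ge1}x_i^p\,\nu(\dd x)<\infty$.

\begin{proposition}\label{main}
Let $\theta\ge1/2$, let $p$ be admissible and let $r\ge1$. For every large real $L$, the stationary process can be coupled with the walk \eqref{walk} so that, with probability at least $1-C/L$, the following hold for all $1\le g\le L^{20}$. First,
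\begin{equation}\label{U}
\sum_{i>\exp(M_g+2L)}P_i^p\le\exp(-T_g+CgL).
\end{equation}
Second, provided that $\int\zeta_r\,\dd\nu<\infty$,
\begin{equation}\label{Lo}
P_{\lceil\exp(M_g)\rceil}\ge\exp(-Y-rT_g-CgL),\qquad\text{where } Y=-\log P_{\lceil e^{4L}\rceil}(-e^{-L}).
\end{equation}
The constants are uniform when $\nu$ is multiplied by a factor that keeps $\theta$ in a compact subset of $[1/2,\infty)$.
\end{proposition}

The proof needs one estimate on the flow. Abbreviate $X^k_0$ and $X_0$ to $X^k$ and $X=X^\infty$.

\begin{lemma}\label{flow}
There is a constant $C$ such that the following hold whenever $Cu^\delta\le\varepsilon<1/2$.
\begin{enumerate}
\item[(i)] For $4/(\varepsilon u)\le k\le\infty$, we have $\PP\big(\sup_{0<s\le u}|1/X^k(s)-s|>\varepsilon u\big)\le Cu/\varepsilon^2$.
\item[(ii)] With probability at least $1-Cu/\varepsilon^2$, at most $6\varepsilon/u$ levels $i\le X(u)$ have $Q_0(u,i)<\varepsilon u/20$.
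\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $k$ be finite, put $f(j)=\min\{1/j,3u\}$, and stop $X^k$ when it first falls to $1/(2u)$ or below. In a state $j>1/(2u)$, the Kingman part gives $f$ a drift of exactly $1$, and quadratic variation at rate $1/(j(j-1))$. A multiple merger that removes $D$ blocks raises $f$ by at most $2D/j^2$ if $D\le j/2$, and by at most $3u$ otherwise. This increase is therefore bounded both by $2D/j^2+12uD^2/j^2$ and by $6uD/j$. By \eqref{multi}, the total drift lies in $[1,1+Cu^\delta]$, and the quadratic variation grows at rate at most $Cu^2$.

By Doob's inequality, with probability at least $1-Cu/\varepsilon^2$ the martingale part stays within $\varepsilon u/4$ of zero up to time $u$. The initial value $1/k$ and the excess drift each contribute at most $\varepsilon u/4$. On this event $f$ stays below $2u$, so the process is not stopped by time $u$, and the bound follows. The case $k=\infty$ follows from $X^k\uparrow X$ and Fatou's lemma.

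(ii) Take $k=\lceil4/(\varepsilon u)\rceil$. The difference $X(u)-X^k(u)$ counts the blocks of the coalescent that miss $[k]$. By (i), it exceeds $3\varepsilon/u$ with probability at most $Cu/\varepsilon^2$. Given the ranked frequencies, a block of frequency below $\varepsilon u/20$ meets $[k]$ with probability at most $1/4$. So with conditional probability at least $1/2$, at least half of these blocks miss $[k]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
We use the construction of Section 2, with
\[
t=e^{-L},\qquad R=e^{\delta L/20},\qquad \varepsilon=R^{-5},\qquad u_*=\exp(-L^{22}),\qquad G=\lfloor L^{20}\rfloor.
\]
Call an event \emph{negligible} if its probability is exponentially small in $L$. All bounds below are uniform in the index $j\le G+1$, so unions over $j$ remain negligible. A \emph{dyadic} number is an integer power of two.

\medskip\noindent\emph{Step 1: the greedy chain.}
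Put $\sigma_0=-t$. Given $\sigma_j$, let $e_{j+1}$ be the last mark whose position $(s,i)$ satisfies $\sigma_j<s<0$ and $i\le X_{\sigma_j}(s)$, and let $\sigma_{j+1}$ be its time. To see that this mark exists, note that for fixed $s$ the integral $\int_{0+}X_s(s+u)\,\dd u$ diverges almost surely. Otherwise monotonicity would give $uX_s(s+u)\to0$ with positive probability, contrary to Lemma \ref{flow}(i). The marks are independent of the flow, so the divergence holds at all mark times.

With the convention $X_{\sigma_{-1}}=0$, consider the disjoint strips
\[
D_j=\{(s,i):\ \sigma_j<s<0,\ X_{\sigma_{j-1}}(s)<i\le X_{\sigma_j}(s)\}.
\]
By the choice of $\sigma_j$, there is no mark below $D_j$ during $(\sigma_j,0)$. So $e_{j+1}$ is the last mark in $D_j$. Let $\mathcal G_j$ be generated by the flow and by the positions of the marks in $D_0\cup\dots\cup D_{j-1}$. Then $D_j$ is $\mathcal G_j$-measurable. By induction, given $\mathcal G_j$, the positions of the marks outside $D_0\cup\dots\cup D_{j-1}$ are Poisson with rate $\theta$ on each level. Put
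\[
I_j(y)=\int_y^0\big(X_{\sigma_j}(s)-X_{\sigma_{j-1}}(s)\big)\dd s,\qquad E_{j+1}=\theta I_j(\sigma_{j+1}).
\]
The function $I_j$ is continuous on $(\sigma_j,0]$ and tends to infinity at $\sigma_j$. Hence $E_{j+1}$ is standard exponential given $\mathcal G_j$. The $E_j$ are therefore independent, and we use them to define the walk \eqref{walk}.

\medskip\noindent\emph{Step 2: three good events.}
Let $\mathcal A$ be the event that
\[
|uX_s(s+u)-1|\le9\varepsilon\qquad\text{whenever } -t\le s<s+u\le0\text{ and }u\ge u_*.
\]
For each dyadic $u'\in[u_*,4t]$, apply Lemma \ref{flow}(i) with horizon $u'$ from every starting time in $\varepsilon u'\mathbb Z\cap[-t-\varepsilon u',\varepsilon u']$. The total probability of failure is at most $CL^{22}t/\varepsilon^3$. Suppose that there is no failure. Given $s$ and $u$, choose $u'\in[2u,4u)$, and compare $s$ with the two neighbouring grid points by monotonicity. This gives $|1/X_s(s+u)-u|\le2\varepsilon u'\le8\varepsilon u$. So $\mathcal A^c$ is negligible.

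Call a pair $(s,u)$ \emph{regular} if at most $6\varepsilon/u$ levels $i\le X_s(s+u)$ have $Q_s(s+u,i)<tu$. Mergers cannot increase the number of blocks with frequency below a given threshold. So for a regular pair, at every time $s'\ge s+u$, at most $6\varepsilon/u$ levels $i\le X_s(s')$ have $Q_s(s',i)<tu$. Let $\mathcal B$ be the event that $(s,u)$ is regular for every dyadic $u\in[u_*,t]$, whenever $s=-t$ or $s$ is the time of a mark on a level at most $R^3/u$. By Lemma \ref{flow}(ii) and the independence of the marks and the flow,
\[
\PP(\mathcal B^c)\le\sum_u\Big(1+\frac{\theta tR^3}{u}\Big)\frac{Cu}{\varepsilon^2}\le CL^{22}tR^{13}.
\]
So $\mathcal B^c$ is negligible.

Let $\mathcal E$ be the event that $R^{-1/2}\le E_j/\theta\le\frac12\log R$ for all $j\le G+1$. Its complement is negligible, and on $\mathcal E$ we have $|\xi_j|\le\frac12\log R$ for these $j$.

\medskip\noindent\emph{Step 3: the chain follows the walk.}
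Define
\[
t_j=-\sigma_j,\qquad d_j=\sigma_j-\sigma_{j-1},\qquad b_j=1/t_j-1/t_{j-1},
\]
with $d_0=t$ and $b_0=1/t$. We claim that, on $\mathcal A\cap\mathcal E$,
\begin{equation}\label{track}
|\log b_j-L-S_j|\le j/R,\qquad 0\le j\le G+1.
\end{equation}
This is clear for $j=0$. Suppose that it holds up to some $j\le G$. Then $|\log b_j|$ and $|\log t_j|$ are at most $L^{21}$, because $1/t_j=b_0+\dots+b_j$. For $\sigma_j<y<0$, direct integration gives
\[
\int_y^0\Big(\frac1{s-\sigma_j}-\frac1{s-\sigma_{j-1}}\Big)\dd s=\log\Big(1+\frac{b_j}{1/|y|-1/t_j}\Big),
\]
where the second fraction in the integrand is omitted if $j=0$. On $\mathcal A$, this differs from $I_j(y)$ by at most $18\varepsilon L^{22}$ when $y\ge\sigma_j+u_*$. At $y=\sigma_j+u_*$ it is at least $L^{22}-4L^{21}$, which is much larger than $E_{j+1}/\theta$. So $\sigma_{j+1}>\sigma_j+u_*$, and
\[
\big|\log(1+b_j/b_{j+1})-E_{j+1}/\theta\big|\le18\varepsilon L^{22}.
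\]
The derivative of $z\mapsto\log(e^z-1)$ is at most $3R^{1/2}$ for $z\ge\frac12R^{-1/2}$. Hence $|\log(b_{j+1}/b_j)-\xi_{j+1}|\le1/R$, which proves \eqref{track}.

We record three consequences, valid on $\mathcal A\cap\mathcal E$ for $0\le j\le G$:
\begin{gather}
L+M_j-1\le\log(1/t_j)\le L+M_j+1+\log(j+1),\label{tj}\\
|\log(1/d_j)-(2M_j-S_j)|\le2L,\label{dj}\\
R^{-2}d_j\le d_{j+1}\le Rd_j.\label{ratio}
\end{gather}
The first follows from $1/t_j=b_0+\dots+b_j$. The second then follows from $d_j=b_jt_jt_{j-1}$ for $j\ge1$. For the third, use the same identity, or $d_1/d_0=b_1/(b_0+b_1)$ if $j=0$. Consecutive values of $b$ differ by a factor of at most $2R^{1/2}$, and $1\le t_j/t_{j+1}\le1+b_{j+1}/b_j\le3R^{1/2}$. Note also that $d_j\ge\exp(-L^{21})$.

\medskip\noindent\emph{Step 4: proof of \eqref{U}.}
Let $h(u)=1/(u\log^2u)$. On $(0,t]$ this function is decreasing and at least $1$, and its integral is $1/L$. To a particle with release times $-t=s_0<s_1<\dots<s_q<0$ assign the weight $W=\prod_{l=1}^qh(s_l-s_{l-1})$.

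Suppose that at time $0$ the particle is on a level above $X_{\sigma_g}(0)$. Then $s_q>\sigma_g$. For $0\le j\le g$, let $l_j$ be the first index with $s_{l_j}>\sigma_j$. The preceding release takes place no later than $\sigma_j$, so the mark met at time $s_{l_j}$ has level at most $X_{\sigma_j}(s_{l_j})$. Hence $s_{l_j}\le\sigma_{j+1}$. It follows that $l_0<l_1<\dots<l_g$, and that $s_{l_j}-s_{l_j-1}\le d_j+d_{j+1}$ for $1\le j\le g$. By \eqref{dj} and \eqref{ratio}, on $\mathcal A\cap\mathcal E$,
\begin{equation}\label{Wbig}
W\ge\prod_{j=1}^gh(d_j+d_{j+1})\ge\exp(T_g-3gL).
\end{equation}

If $p=1$, let $\Xi$ be the conditional mean of $W$ given the environment. If $p<1$, then no mark produces dust. The history $H$ of a particle is then determined by the finite sequence of fragment indices that it chooses, and its conditional probability $\pi_H$ is the product of the corresponding fragment sizes. In this case let $\Xi=\sum_H\pi_H^p\,W(H)$.

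Condition on the flow, on the marks up to a release, and on the lineage then chosen. The later marks on this lineage are Poisson with intensity $\dd s\,\nu(\dd x)$. Put $c_1=\theta$, and $c_p=\int\sum_{i\ge1}x_i^p\,\nu(\dd x)$ for $p<1$. Summing over the number of releases gives
\[
\E\,\Xi\le\E\Big[\sum_iP_i^p\Big]\sum_{q\ge0}(c_p/L)^q\le C,
\]
by Lemma \ref{upper}. So $\Xi\le L$ with probability at least $1-C/L$. By \eqref{Wbig} and the subadditivity of $z\mapsto z^p$,
\[
\sum_{i>X_{\sigma_g}(0)}\mu_i^p\le\Xi\,\exp(-T_g+3gL).
\]
Also $X_{\sigma_g}(0)\le2/t_g\le\exp(M_g+2L)$, by $\mathcal A$ and \eqref{tj}. Ranking the frequencies can only decrease a tail sum, so \eqref{U} follows.

\medskip\noindent\emph{Step 5: mass carried by the chain.}
Fix $0\le j\le G$. Let $u_j$ be the dyadic number in $(d_j/(2R^2),\,d_j/R^2]$, and put $k_j=\lceil2/(t^2u_j)\rceil$. We show that, outside a negligible event,
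\begin{equation}\label{transfer}
\mu(e_{j+1})\ge\mu(e_j)\,w_{x(e_j)}(k_j).
\end{equation}
Write $i_j$ for the level of $e_j$. On $\mathcal A\cap\mathcal B\cap\mathcal E$ the pair $(\sigma_j,u_j)$ is regular, because $i_j\le X_{\sigma_{j-1}}(\sigma_j)\le2/d_j$ for $j\ge1$. Regularity of this pair is a $\mathcal G_j$-measurable event. On it, the conditional expected number of marks $(s,i)\in D_j$ with $u_j\le s-\sigma_j\le Rd_j$ and $Q_{\sigma_j}(s,i)<tu_j$ is at most $\theta Rd_j\cdot6\varepsilon/u_j\le12\theta R^{-2}$. In view of \eqref{ratio}, outside a negligible event,
\[
Q_{\sigma_j}(\sigma_{j+1},i_{j+1})\ge tu_j.
\]

Next condition on $\mathcal G_j$ and on the position of $e_{j+1}$. During $(\sigma_j,\sigma_{j+1})$, the marks in $D_j$ are still Poisson, and there are no marks below $D_j$. So any given lineage from $\sigma_j$ meets a mark during this period with probability at most $\theta t$. Let $q_j$ be the $Q_{\sigma_j}$-measure of the set of lineages whose first mark is $e_{j+1}$. By Markov's inequality, $q_j\ge\frac12Q_{\sigma_j}(\sigma_{j+1},i_{j+1})$ with conditional probability at least $1-2\theta t$.

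Finally, condition on the flow and on the positions of all marks, and suppose that $q_j\ge tu_j/2$, so that $k_jq_j\ge1/t$. With probability at least $1-e^{-1/t}$, one of $\omega_{e_j,1},\dots,\omega_{e_j,k_j}$ has $e_{j+1}$ as its first mark. A particle at $e_j$ then moves to $e_{j+1}$ with probability at least $x_{k_j}(e_j)$. It also does so through the dust with probability $x_0(e_j)q_j\ge x_0(e_j)/k_j$. This proves \eqref{transfer}. We note that
\begin{equation}\label{kj}
k_0\le e^{4L},\qquad \log k_j\le2M_j-S_j+5L,
\end{equation}
the second bound being a consequence of \eqref{dj}.

\medskip\noindent\emph{Step 6: proof of \eqref{Lo}.}
For $0\le j\le G$, let $u_j'$ be the dyadic number in $(t_j/2,t_j]$, and put $k_j'=\lceil2/(t^2u_j')\rceil$. Call a level $i\le X_{\sigma_j}(0)$ \emph{heavy} if $Q_{\sigma_j}(0,i)\ge tu_j'$. The set of heavy levels is $\mathcal G_j$-measurable. Repeat the last two paragraphs of Step 5, conditioning at first only on $\mathcal G_j$ and taking $(0,i)$ as the target. This shows that each heavy level satisfies
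\begin{equation}\label{final}
\mu_i\ge\mu(e_j)\,w_{x(e_j)}(k_j')
\end{equation}
with conditional probability at least $1-3\theta t$. So, outside a negligible event, for every $j\le G$ at least half of the heavy levels satisfy \eqref{final}.

Given $g$, choose $j\le g$ with $S_j=M_g$. By \eqref{track} and \eqref{tj}, $b_jt_j\ge e^{-2}/(j+1)$. If $j\ge1$, it follows that $i_j\le2/d_j\le R/t_j$. So $(\sigma_j,u_j')$ is regular on $\mathcal B$, and there are at least $(1-21\varepsilon)/t_j\ge1/(2t_j)$ heavy levels. Hence at least $1/(4t_j)\ge\lceil\exp(M_g)\rceil$ levels satisfy \eqref{final}. For this $j$, \eqref{tj} shows that \eqref{kj} also holds with $k_j'$ in place of $k_j$.

Now multiply the bounds \eqref{transfer} and \eqref{final}, starting from $\mu(e_0)=1$. The factor from $e_0$ is at least $e^{-Y}$, by \eqref{kj}. For the other factors, use $w_x(k)\ge e^{-\zeta_r(x)}k^{-r}$. We obtain
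\[
-\log P_{\lceil\exp(M_g)\rceil}\le Y+rT_g+5rgL+\sum_{l=1}^g\zeta_r(x(e_l)).
\]
The chain is determined by the flow and the positions of the marks, so $x(e_1),x(e_2),\dots$ are independent with law $\nu/\lambda$. By the maximal inequality for averages of i.i.d.\ integrable variables, with probability at least $1-C/L$ the last sum is at most $gL$ for all $g$. This proves \eqref{Lo}.
\end{proof}

The term $Y$ in \eqref{Lo} is controlled by applying the proposition on successive time intervals. Let
\[
L_i=2^{2^i},\qquad Y_i=-\log P_{\lceil\exp(5L_i)\rceil}(-e^{-L_i}).
\]
Then $L_{i+1}=L_i^2$, and $Y\le Y_i$ when $L=L_i$.

\begin{lemma}\label{boot}
Suppose that $\nu$ has an index. For large $i$, and provided that $v\ge-L_i^{-5}$,
\[
\PP\big(Y_{i+1}>Y_i+L_{i+1}^6\big)\le CL_i^{-1/4},
\]
with the same uniformity as in Proposition \ref{main}. If $\theta\ge1$, then almost surely $Y_i\le L_i^7$ for all large $i$.
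\end{lemma}

\begin{proof}
The interval $[-e^{-L_i},-e^{-L_{i+1}}]$ has length $e^{-L}$, with $L_i\le L\le L_i+1$. By stationarity we may apply \eqref{Lo} on this interval, with $g=L_i^5$. Since $\E T_g\le Cg^2$, we have $rT_g+CgL\le L_i^{12}$ with probability at least $1-CL_i^{-2}$. It remains to show that $\PP(M_g<5L_i^2)\le CL_i^{-1/4}$.

The centred walk $\tilde S_j=S_j-vj$ satisfies $S_j\ge\tilde S_j-1$ for $j\le g$. Let $\tau$ be the minimum of $g$ and the exit time of $\tilde S$ from $(-L_i^{9/4},6L_i^2)$. The overshoot is at most $\max_{j\le g}|\xi_j-v|$, whose second moment is $O(\log^2L_i)$. The identity $V\E\tau=\E\tilde S_\tau^2$ gives $\PP(\tau=g)\le CL_i^{-1/2}$. The identity $\E\tilde S_\tau=0$ shows that the walk exits below with probability at most $CL_i^{-1/4}$. This proves the first claim.

If $\theta\ge1$, then every $Y_i$ is finite by Lemma \ref{infinite}(b). The second claim follows from the Borel--Cantelli lemma.
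\end{proof}

We also need Proposition \ref{main} in terms of $\kappa_n$. We have $1-(1-z)^n\le\min\{1,(nz)^p\}$, and $1-(1-z)^n\ge1/2$ when $z\ge1/n$. So on the event of the proposition, for all $n$ and all $1\le g\le L^{20}$,
\begin{equation}\label{sandwich}
\begin{aligned}
T_g\ge p\log n+CgL\quad&\text{implies}\quad\log\kappa_n\le M_g+3L,\\
rT_g\le\log n-Y-CgL\quad&\text{implies}\quad\log\kappa_n\ge M_g-1.
\end{aligned}
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) and (ii). Apply Proposition \ref{main} with $L=L_i$. The steps of $S$ have exponential moments, so with probability at least $1-C/L$ we have $|S_j-vj|\le L+j^{2/3}$ for all $j$. Let $L^4\le\log k\le L^8$, and put $g_\pm=\lfloor(1\pm1/L)v^{-1}\log k\rfloor$. On this event, uniformly in such $k$,
\[
M_{g_-}+2L<\log k<M_{g_+},\qquad T_{g_\pm}=(1+o(1))\frac{(\log k)^2}{2v}.
\]
Hence \eqref{U} and \eqref{Lo} show that, with probability at least $1-C/L_i$, for all such $k$,
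\[
\Big(\frac1p-o(1)\Big)\frac{(\log k)^2}{2v}\le\log\frac1{P_k}\le Y_i+(r+o(1))\frac{(\log k)^2}{2v}.
\]
The $o(1)$ terms are deterministic, so this is a statement about the stationary process alone. As $i$ varies, the ranges of $k$ cover all large integers, and the Borel--Cantelli lemma applies.

The left inequality, with $p=1$, holds for every $\nu$. If $\nu$ has index $\alpha$, then Lemma \ref{boot} gives $Y_i=o((\log k)^2)$, and we may take both $p$ and $1/r$ arbitrarily close to $\alpha$. This gives the limit for $P_k$. The claims about $K_n$ follow from Karlin's strong law and the bounds
\[
\tfrac12\,\#\{i:P_i\ge1/n\}\le\kappa_n\le k+n\sum_{i>k}P_i,\qquad k\ge1.
\]

(iii) Here $\zeta_1(x)\le\log(1/x_0)$, so we may take $p=r=1$. Put $\ell=\log n$, and choose $L=L_i$ with $\ell^{1/20}\le L<\ell^{1/10}$. Let $g_0=\lfloor\sqrt{2\ell/v}\rfloor$. Let $g_-$ be the last $g$ with $T_g\le\ell-\ell^{0.72}$, and let $g_+$ be the first $g$ with $T_g\ge\ell+\ell^{0.72}$. All error terms below are understood in probability.

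Since $v>0$, we have $\max_{j\le2g_0}(M_j-S_j)=O(\log\ell)$. Therefore
\[
T_{g_0}=\sum_{j\le g_0}S_j+O(g_0\log\ell)=\ell+O(g_0^{3/2}),
\]
and $g_\pm=g_0+O(g_0^{1/2})$. By Lemma \ref{boot}, $Y+Cg_\pm L=O(\ell^{0.7})$. So \eqref{sandwich} gives $M_{g_-}-1\le\log\kappa_n\le M_{g_+}+3L$ with probability tending to one. For $g=g_\pm$ we have
\[
M_g=S_{g_0}+v(g-g_0)+o(g_0^{1/2}),\qquad \ell+o(g_0^{3/2})=T_g=T_{g_0}+vg_0(g-g_0)+o(g_0^{3/2}).
\]
Eliminating $g-g_0$ gives
\[
\log\kappa_n=S_{g_0}+\frac{\ell-T_{g_0}}{g_0}+o(\ell^{1/4})=\frac{\ell}{g_0}+\sum_{j=1}^{g_0}\frac{j-1}{g_0}\,\xi_j+o(\ell^{1/4}).
\]
The main term has mean $\sqrt{2v\ell}+O(1)$ and variance asymptotic to $Vg_0/3$. The result follows from the Lindeberg central limit theorem and the tightness of $\log K_n-\log\kappa_n$.
\end{proof}

\section{Proof of Theorem \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T3}]
We prove (ii) and then specialise to $\theta_n=1$. Put $\ell=\log n$, so that $N^3=\alpha\ell$. Choose $L=L_{i(n)}$ with $\ell^{1/20}\le L<\ell^{1/10}$.

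We first show that $\PP(Y_{i(n)}\le L^7)\to1$. The stationary law of each restricted chain depends continuously on $\theta$, because it is unique. Convergence in law of exchangeable partitions implies convergence in law of their ranked frequencies \cite[Proposition 2.9]{BerBook}. At $\theta=1$ all these frequencies are positive, by Lemmas \ref{upper} and \ref{infinite}(b). So for each fixed $i_0$, the variable $Y_{i_0}$ is tight as $n\to\infty$. For $i<i(n)$ we have $L_i^{-5}\ge\ell^{-1/4}$, while $|v|=O(\ell^{-1/3})$. Lemma \ref{boot} therefore applies for $i_0\le i<i(n)$, and gives
\[
\limsup_{n\to\infty}\PP\big(Y_{i(n)}>L^7\big)\le CL_{i_0}^{-1/4}.
\]
Now let $i_0\to\infty$.

Since $\psi'(1)=\pi^2/6$, we have $Nv\to a\pi^2/6$ and $V\to\pi^2/3$. Let $B$ be a Brownian motion with drift $a\pi^2/6$ and variance $\pi^2/3$ per unit time, and let $\bar B$ be its running maximum. Put
\[
J_s=\int_0^s(2\bar B_u-B_u)\,\dd u.
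\]
(For $a=0$ the integrand is a multiple of a three-dimensional Bessel process, by Pitman's theorem \cite{Pit}.) Donsker's theorem for triangular arrays gives
\[
\big(N^{-1}M_{\lfloor N^2s\rfloor},\ N^{-3}T_{\lfloor N^2s\rfloor}\big)_{s\ge0}\ \Longrightarrow\ (\bar B_s,J_s)_{s\ge0}.
\]
The process $J$ is continuous, strictly increasing and unbounded. Let $\tau$ be its inverse.

For $g=O(N^2)$, the errors $gL$ and $Y$ in \eqref{sandwich} are $o(N^3)$ in probability. Also $L=o(N)$ and $N^2=o(L^{20})$. Given $\varepsilon\in(0,1)$, choose an admissible $p<\alpha(1+\varepsilon)$, and choose $r>1/\alpha$ with $r\alpha(1-\varepsilon)<1$. Apply \eqref{sandwich} at the last $g$ with $T_g\le(1-\varepsilon)N^3$ and at the first $g$ with $T_g\ge(1+\varepsilon)N^3$. With probability tending to one, this places $N^{-1}\log\kappa_n$ between two variables that converge in law to $\bar B_{\tau(1-\varepsilon)}$ and $\bar B_{\tau(1+\varepsilon)}$. Letting $\varepsilon\downarrow0$, and using the uniform tightness of $\log K_n-\log\kappa_n$, we get
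\[
N^{-1}\log K_n\ \Longrightarrow\ Z:=\bar B_{\tau(1)}.
\]
Let $H_x$ be the hitting time of $x$ by $B$, and put $A_x=J_{H_x}$, with $A_x=\infty$ if $H_x=\infty$. Then $\{Z\ge x\}=\{A_x\le1\}$.

To find the law of $A_x$, we use a martingale of the type introduced by Kennedy \cite{Ken}. The function
\[
f(z)=e^{az/2}\,\mathrm{Ai}\big(\eta z+a^2/(4\eta^2)\big)
\]
is positive and bounded on $[0,\infty)$. By Airy's equation, $\frac{\pi^2}{6}(f''-af')(z)=qzf(z)$. Apply It\^o's formula to
\[
e^{-qJ_s}\,\frac{f(2\bar B_s-B_s)}{f(\bar B_s)^2}.
\]
The $\dd s$ terms cancel by the differential equation. The $\dd\bar B_s$ terms cancel because $2\bar B_s-B_s=\bar B_s$ on the support of $\dd\bar B$. So this process is a local martingale. It is bounded up to time $H_x$, and it tends to $0$ on $\{H_x=\infty\}$. Optional stopping gives $\E[e^{-qA_x}]=f(x)/f(0)$, which proves (ii).

For (i), take $a=0$. In terms of the modified Bessel function $\mathrm K_{1/3}$,
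\[
\mathrm{Ai}(z)=\frac1\pi\sqrt{\frac z3}\;\mathrm K_{1/3}\Big(\frac23z^{3/2}\Big),\qquad
\E\big[e^{-y/\Gamma_{1/3}}\big]=\frac{2y^{1/6}}{\Gamma(1/3)}\,\mathrm K_{1/3}(2\sqrt y).
\]
Hence $\mathrm{Ai}(z)/\mathrm{Ai}(0)=\E\exp\big(-z^3/(9\Gamma_{1/3})\big)$. Taking $z=\eta x$ shows that $A_x$ has the law of $2x^3/(3\pi^2\Gamma_{1/3})$. So $Z^3$ has the law of $\frac{3\pi^2}{2}\Gamma_{1/3}$, and (i) follows because $N^3=\alpha\log n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} Berestycki, J. (2004). Exchangeable fragmentation-coalescence processes and their equilibrium measures. \emph{Electron. J. Probab.} \textbf{9} 770--824.

\bibitem{BerBook} Bertoin, J. (2006). \emph{Random Fragmentation and Coagulation Processes}. Cambridge University Press.

\bibitem{BerPD} Bertoin, J. (2008). Two-parameter Poisson--Dirichlet measures and reversible exchangeable fragmentation-coalescence processes. \emph{Combin. Probab. Comput.} \textbf{17} 329--337.

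\bibitem{BLG} Bertoin, J. and Le Gall, J.-F. (2003). Stochastic flows associated to coalescent processes. \emph{Probab. Theory Related Fields} \textbf{126} 261--288.

\bibitem{DK} Donnelly, P. and Kurtz, T. G. (1999). Particle representations for measure-valued population models. \emph{Ann. Probab.} \textbf{27} 166--205.

\bibitem{Fou} Foucart, C. (2022). A phase transition in the coming down from infinity of simple exchangeable fragmentation-coagulation processes. \emph{Ann. Appl. Probab.} \textbf{32} 632--664.

\bibitem{FZ} Foucart, C. and Zhou, X. (2022). On the explosion of the number of fragments in simple exchangeable fragmentation-coagulation processes. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{58} 1182--1207.

\bibitem{FLS} Foutel-Rodier, F., Lambert, A. and Schertzer, E. (2020). Kingman's coalescent with erosion. \emph{Electron. J. Probab.} \textbf{25}, paper no.~56.

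\bibitem{GHP} Gnedin, A., Hansen, B. and Pitman, J. (2007). Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws. \emph{Probab. Surv.} \textbf{4} 146--171.

\bibitem{JZ} Ji, L. and Zhou, X. (2025). Boundary behavior at infinity for simple exchangeable fragmentation-coagulation process in critical slow regime. arXiv:2504.04327.

\bibitem{Kar} Karlin, S. (1967). Central limit theorems for certain infinite urn schemes. \emph{J. Math. Mech.} \textbf{17} 373--401.

\bibitem{Ken} Kennedy, D. P. (1976). Some martingales related to cumulative sum tests and single-server queues. \emph{Stochastic Process. Appl.} \textbf{4} 261--269.

\bibitem{King} Kingman, J. F. C. (1982). The coalescent. \emph{Stochastic Process. Appl.} \textbf{13} 235--248.

\bibitem{KPRS} Kyprianou, A. E., Pagett, S. W., Rogers, T. and Schweinsberg, J. (2017). A phase transition in excursions from infinity of the ``fast'' fragmentation-coalescence process. \emph{Ann. Probab.} \textbf{45} 3829--3849.

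\bibitem{Man} Mandelbrot, B. B. (1972). Renewal sets and random cutouts. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{22} 145--157.

\bibitem{Pit} Pitman, J. W. (1975). One-dimensional Brownian motion and the three-dimensional Bessel process. \emph{Adv. in Appl. Probab.} \textbf{7} 511--526.

\bibitem{Sch} Schweinsberg, J. (2000). Coalescents with simultaneous multiple collisions. \emph{Electron. J. Probab.} \textbf{5}, paper no.~12.

\bibitem{She} Shepp, L. A. (1972). Covering the line with random intervals. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{23} 163--170.

\end{thebibliography}

\end{document}
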